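\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\swapnumbers
\numberwithin{equation}{section}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Exact Hamiltonian actions with proper momentum maps]
{A short proof that exact Hamiltonian group actions
with proper momentum maps are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Karshon and Ziltener showed that a Hamiltonian action of a compact Lie group
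on an exact symplectic manifold, with proper momentum map and connected orbit
space, is globally isomorphic to one of its local models.
We derive this from the local normal form theorem by a volume count,
without using the theory of singular symplectic quotients.
\end{abstract}

\maketitle

\section{The main result}
\label{sec:result}

Throughout, $G$ is a compact Lie group, possibly disconnected, and $\g$ is its
Lie algebra. Manifolds are non-empty and have no boundary.
Suppose that $G$ acts on a symplectic manifold $(M,\omega)$ preserving $\omega$,
and write $\xi_M$ for the vector field generated by $\xi\in\g$.
An equivariant map $\mu\colon M\to\g^*$ is a \textbf{momentum map}
if its components $\mu^\xi=\langle\mu,\xi\rangle$ satisfy
\begin{equation}\label{hamilton}
 d\mu^\xi=-\iota(\xi_M)\omega .
\end{equation}
We then call $(M,\omega,\mu)$ a \textbf{Hamiltonian $G$ manifold}.

\begin{Definition}\label{def:model}
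Take a closed subgroup $H\subset G$ and a symplectic representation $V$ of $H$.
The group $H$ acts on $T^*G\times V$, through right translations on the first
factor and through the representation on the second. Normalize the momentum map
of this action to vanish on $(\text{zero section})\times\{0\}$.
The symplectic quotient at zero,
$$ Y=(T^*G\times V)/\!/H, $$
with the $G$ action that comes from left translations,
is called a \textbf{centred Hamiltonian $G$ model}.
\end{Definition}

Explicit formulas are given in Section~\ref{sec:models}.
Our aim is a short proof of the following result of Karshon and Ziltener
\cite[Theorem~1.5]{KZ}.

\begin{Theorem}\label{main}
Let $(M,\omega,\mu)$ be a Hamiltonian $G$ manifold such that $\omega$ is exact,
$\mu$ is proper, and $M/G$ is connected.
Then there is an equivariant symplectomorphism
from a centred Hamiltonian $G$ model onto $M$.
\end{Theorem}

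The proof is completed in Section~\ref{sec:proof}.
Among the consequences drawn in \cite{KZ} is that a Hamiltonian $G$ action with
proper momentum map on a contractible manifold is globally linearizable.
That paper also treats momentum maps that are only proper as maps to a
starshaped open set. Our argument covers this variant as well;
see Section~\ref{sec:starshaped}.

\medskip

Here is the idea. We may take $\mu$ to come from an invariant primitive
of $\omega$. Each orbit in $\mu\inv(0)$ has a local model.
Given finitely many such orbits, the Liouville flow enlarges their local
normal forms to disjoint embeddings of the \emph{entire} models into $M$,
compatible with the momentum maps.
So, for a ball $B\subset\g^*$ about the origin, every orbit in $\mu\inv(0)$ uses
up a positive amount of the finite volume of $\mu\inv(B)$,
and there can be only countably many such orbits.
The zero level set in a model is a cone, so countability forces it
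to be a single orbit, and this makes the momentum map of the model proper.
An embedded model is therefore closed as well as open, and it fills $M$.

\medskip

The only earlier proof that we know is the one in \cite{KZ};
Ziltener's later classification \cite{Z} quotes it.
That proof first shows that $\mu\inv(0)/G$ is finite.
For this it uses the Sjamaar--Lerman stratification \cite{SL}
and Sjamaar's theorem that the symplectic class of a compact singular quotient
of positive dimension is non-zero \cite[Section~7]{Sj}.
The latter rests on a Stokes formula for singular quotients,
proved by induction on the depth of the stratification.
The proof then builds an equivariant retraction of $M$ into a neighbourhood
of $\mu\inv(0)$, uses it to extend the primitives of the models to $M$,
and applies the Liouville flow.

We reverse the order: the models are embedded first, when nothing is yet known
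about the structure of $\mu\inv(0)$. The volume count then replaces
the stratification and the de Rham theory, and a cut-off function replaces the
retraction. This reversal and the count are what is new here.
The use of the Liouville flow to globalize a normal form is taken from
\cite[Section~6]{KZ}. Like the adjustment of a primitive by an exact form,
it is a familiar device in the theory of convex symplectic manifolds
\cite{EG,CE}. The homogeneity argument in Lemma~\ref{model proper} also appears
in \cite[Section~3]{KZ}; for tori, compare \cite[Lemma~5.4]{KT}.
Beyond basic differential topology, we quote only free symplectic reduction
\cite{MW}, to define the models, and the classical local normal form theorem
(Theorem~\ref{lnf}).

\section{Exact Hamiltonian $G$ manifolds}
\label{sec:exact}

Let $\lambda$ be a $G$ invariant primitive of $\omega$.
Cartan's formula shows that
\begin{equation}\label{exact mm}
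 \mu^\xi=\lambda(\xi_M)
\end{equation}
defines a momentum map. When $\mu$ arises in this way,
we call $(M,\omega,\mu)$ \textbf{exact}.
Subtracting from $\lambda$ the differential of an invariant function
changes neither $\omega$ nor $\mu$.

The \textbf{Liouville vector field} $X$ of $\lambda$ is defined by
$\iota(X)\omega=\lambda$, and its flow is the \textbf{Liouville flow}.
Since $\omega$, $\mu$, and $X$ are determined by $\lambda$ and the action,
an equivariant open embedding that respects the primitives respects all three.

\begin{Lemma}\label{flow}
Suppose that the momentum map \eqref{exact mm} is proper.
Then the Liouville flow $\psi_t$ is defined for all $t\in\R$,
is equivariant, and satisfies $\psi_t^*\lambda=e^t\lambda$.
Moreover, $\mu\inv(0)\neq\emptyset$.
\end{Lemma}

\begin{proof}
The vector field $X$ is invariant, and
$$ \calL_X\lambda=\iota(X)\omega+d\big(\omega(X,X)\big)=\lambda,
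 \qquad d\mu^\xi(X)=\omega(X,\xi_M)=\mu^\xi . $$
So, wherever it is defined, $\psi_t$ is equivariant and satisfies
$\psi_t^*\lambda=e^t\lambda$ and $\mu\circ\psi_t=e^t\mu$.
By the last equation and properness, a trajectory stays in a compact set
as long as $t$ is bounded above. Hence the flow is complete,
and each trajectory has an accumulation point as $t\to-\infty$.
At such a point $\mu$ vanishes.
\end{proof}

\section{Centred Hamiltonian $G$ models}
\label{sec:models}

Let $H$ and $(V,\omega_V)$ be as in Definition~\ref{def:model}.
Identify $T^*G$ with $G\times\g^*$ by left translation.
On $T^*G\times V$, the elements $g\in G$ and $h\in H$ act by
$$ g\cdot(a,\varphi,v)=(ga,\varphi,v), \qquad
   h\cdot(a,\varphi,v)=(ah\inv,\Ad^*(h)\varphi,hv). $$
The sum of the tautological one-form on $T^*G$ and the one-form
$\frac12\omega_V(v,\cdot)$ on $V$ is a primitive of the symplectic form,
invariant under both actions.
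Its momentum maps for $G$ and $H$ are $\Ad^*(a)\varphi$ and
$\mu_V(v)-\varphi|_\h$, where $\mu_V^\xi(v)=\frac12\omega_V(v,\xi v)$.
Its Liouville flow is $(a,e^t\varphi,e^{t/2}v)$. Thus
$$ Y=\big\{(a,\varphi,v)\ \big|\ \varphi|_\h=\mu_V(v)\big\}\big/H . $$
On the level set in this formula, $H$ acts freely and the primitive
vanishes along the $H$ orbits. The flow preserves the level set
and commutes with $H$. So the primitive descends to a $G$ invariant primitive
$\lambda_Y$ of the symplectic form on $Y$,
whose momentum map and Liouville flow are
$$ \mu_Y[a,\varphi,v]=\Ad^*(a)\varphi, \qquad
   \rho_t[a,\varphi,v]=[a,e^t\varphi,e^{t/2}v]. $$

The \textbf{central orbit} of $Y$ is $C=\{[a,0,0]\mid a\in G\}$.
Fix an $\Ad$-invariant inner product on $\g$, with the induced norms
on $\g^*$ and $\h^*$, and an $H$ invariant norm on $V$. For $r>0$ put
$$ Y^r=\big\{[a,\varphi,v]\in Y\ \big|\ |\varphi|+|v|^2<r\big\}. $$
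These sets are open, invariant, and relatively compact.
They exhaust $Y$, they form a neighbourhood basis of $C$,
and $\rho_t(Y^r)=Y^{e^tr}$.
Each of them deformation retracts to $C$,
by $[a,s^2\varphi,sv]$ with $0\leq s\leq1$.

The next lemma is needed in the last step of the proof of Theorem~\ref{main}.

\begin{Lemma}\label{model proper}
If $\mu_Y\inv(0)$ contains only countably many orbits, then $\mu_Y$ is proper.
\end{Lemma}

\begin{proof}
If $\mu_V(v)=0$ for some $v\neq0$, then the points $[1,0,sv]$, $s>0$,
lie in $\mu_Y\inv(0)$. They lie on distinct orbits, because the norm of the
last coordinate is an invariant function on~$Y$.
So $\mu_V$ has no zero on the unit sphere of $V$.
As it is quadratic, there is $c>0$ with $|\mu_V(v)|\geq c|v|^2$ for all $v$.
On $Y$ we therefore have
$$ \big|\mu_Y[a,\varphi,v]\big|=|\varphi|\geq|\mu_V(v)|\geq c|v|^2 , $$
so every set on which $\mu_Y$ is bounded lies in some $Y^r$.
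\end{proof}

We use the local normal form theorem of Guillemin--Sternberg \cite{GS}
and Marle \cite{Ma} in the following form;
see also \cite[Proposition~2.5]{SL}.

\begin{Theorem}[Local normal form]\label{lnf}
For every orbit $\calO\subset\mu\inv(0)$ in a Hamiltonian $G$ manifold
$(M,\omega,\mu)$ there are a centred Hamiltonian $G$ model $Y$,
a number $\eps>0$, and an equivariant symplectic open embedding
$Y^\eps\to M$ that maps $C$ onto $\calO$.
\end{Theorem}

We call such a $Y$ a \textbf{local model} for $\calO$.

\section{Embedding the models}
\label{sec:embedding}

We will apply the following proposition twice: to many orbits,
in order to count them, and to one orbit, in order to obtain the isomorphism.

\begin{Proposition}[Local to global]\label{embedding}
Let $(M,\omega,\mu)$ be an exact Hamiltonian $G$ manifold with $\mu$ proper.
Let $Y_1,\ldots,Y_N$ be local models for distinct orbits in $\mu\inv(0)$,
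and let $Y=Y_1\sqcup\cdots\sqcup Y_N$.
Then there is an equivariant symplectic open embedding $F\colon Y\to M$
with $\mu\circ F=\mu_Y$.
\end{Proposition}

\begin{proof}
We extend the notation $\lambda_Y$, $\mu_Y$, $\rho_t$, $C$, $Y^r$
to the disjoint union in the obvious way.
The orbits are compact and disjoint. So for small $\eps$ their normal forms
combine to an equivariant symplectic open embedding $f\colon Y^{2\eps}\to M$
with $f(C)\subset\mu\inv(0)$.

Let $\lambda$ be an invariant primitive that gives $\mu$.
The one-form $\alpha=f^*\lambda-\lambda_Y$ is closed and invariant.
Its pullback to $C$ is zero, because the vector fields $\xi_Y$ span $TC$ and
$\alpha(\xi_Y)=\mu^\xi\circ f-\mu_Y^\xi$ vanishes on $C$.
Since $Y^{2\eps}$ deformation retracts to $C$, we have $\alpha=du$
for some function $u$.
Multiply $u\circ f\inv$ by a cut-off function that has compact support
in $f(Y^{2\eps})$ and equals $1$ on $f(Y^\eps)$, extend by zero,
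and average over $G$.
This gives an invariant function $k$ on $M$ with $f^*dk=\alpha$ on $Y^\eps$.
Replace $\lambda$ by $\lambda-dk$. This does not affect $\omega$ or $\mu$, and now
$$ f^*\lambda=\lambda_Y \quad\text{on } Y^\eps . $$

Let $\psi_t$ be the Liouville flow of the new $\lambda$;
by Lemma~\ref{flow} it is complete.
On $Y^\eps$, the map $f$ intertwines the Liouville vector fields.
Because $\rho_{-s}(Y^\eps)\subset Y^\eps$ for $s\geq0$, it follows that
\begin{equation}\label{intertwine}
 f\circ\rho_{-s}=\psi_{-s}\circ f \quad\text{on } Y^\eps,
 \qquad\text{for all } s\geq0 .
\end{equation}
For $t\geq0$ define
$$ F_t=\psi_t\circ f\circ\rho_{-t}\ \colon\ Y^{e^t\eps}\to M . $$
This is an equivariant open embedding, and
$F_t^*\lambda=e^t\rho_{-t}^*\lambda_Y=\lambda_Y$.
By \eqref{intertwine}, $F_{t+s}$ extends $F_t$ for all $s\geq0$.
The domains increase and exhaust $Y$, so the maps $F_t$ combine to an
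equivariant open embedding $F\colon Y\to M$ with $F^*\lambda=\lambda_Y$.
In particular, $F$ is symplectic and $\mu\circ F=\mu_Y$.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

We write $\vol$ for symplectic volume, which takes values in $[0,\infty]$.

\begin{Lemma}[Counting orbits]\label{count}
Let $(M,\omega,\mu)$ be an exact Hamiltonian $G$ manifold with $\mu$ proper.
Then $\mu\inv(0)$ contains only countably many orbits.
\end{Lemma}

\begin{proof}
Let $B\subset\g^*$ be an open ball about the origin.
For each orbit $\calO\subset\mu\inv(0)$ choose a local model $Y_\calO$,
and let $m(\calO)=\vol\mu_{Y_\calO}\inv(B)$.
This is the volume of a non-empty open set, so $m(\calO)>0$.
For distinct orbits $\calO_1,\ldots,\calO_N$, Proposition~\ref{embedding} gives
$$ m(\calO_1)+\cdots+m(\calO_N)\ \leq\ \vol\mu\inv(B). $$
The right hand side is finite, because $\mu$ is proper.
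So for each positive integer $j$ only finitely many orbits
have $m(\calO)\geq1/j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Average a primitive of $\omega$ over $G$, and let $\mu'$ be the momentum map
of the resulting invariant primitive.
By \eqref{hamilton} and equivariance, the function $|\mu-\mu'|$ is locally
constant and invariant. It is thus constant, since $M/G$ is connected.
So $\mu'$ is proper too, and we may assume that $\mu=\mu'$.

By Lemma~\ref{flow} there is an orbit in $\mu\inv(0)$.
Let $Y$ be a local model for it,
and let $F\colon Y\to M$ be the embedding of Proposition~\ref{embedding}.
It sends distinct orbits in $\mu_Y\inv(0)$ to distinct orbits in $\mu\inv(0)$.
By Lemmas~\ref{count} and~\ref{model proper}, $\mu_Y$ is proper.
Then $F$ is proper: for compact $K\subset M$, the closed set $F\inv(K)$
lies in the compact set $\mu_Y\inv(\mu(K))$.
So the invariant open set $F(Y)$ is also closed.
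As $M/G$ is connected, $F(Y)=M$.
\end{proof}

\section{Starshaped momentum images}
\label{sec:starshaped}

This section is not needed for Theorem~\ref{main}.
It recovers the variant proved in \cite[Section~6]{KZ}.

\begin{Theorem}\label{starshaped}
Let $\calT\subset\g^*$ be open, invariant, and starshaped about the origin.
Let $(M,\omega,\mu)$ be an exact Hamiltonian $G$ manifold such that $M/G$
is connected and $\mu$ is a proper map from $M$ to $\calT$.
Then there are a centred Hamiltonian $G$ model $Y$ and an equivariant
symplectomorphism $F\colon\mu_Y\inv(\calT)\to M$ with $\mu\circ F=\mu_Y$.
\end{Theorem}

\begin{proof}
We indicate the changes to the argument above.

In Lemma~\ref{flow}, $\psi_t(x)$ is now defined whenever $e^t\mu(x)\in\calT$,
in particular for all $t\leq0$.
Indeed, for $\tau=\max(t,0)$, the segment from $0$ to $e^\tau\mu(x)$
is a compact subset of $\calT$, and up to time $\tau$ the trajectory stays
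in its compact preimage. As before, $\mu\inv(0)\neq\emptyset$.

In Proposition~\ref{embedding}, define $F_t$ only on
$Y^{e^t\eps}\cap\mu_Y\inv(\calT)$.
For $y$ in this set, the point $x=f(\rho_{-t}(y))$ satisfies
$e^t\mu(x)=\mu_Y(y)\in\calT$, so $\psi_t(x)$ exists.
We obtain an embedding $F$ of $\mu_Y\inv(\calT)$.

In Lemma~\ref{count}, take a ball $B$ whose closure lies in $\calT$.

Finally, take the embedding $F$ for a single orbit.
Its domain contains $\mu_Y\inv(0)$, so $\mu_Y$ is proper
by Lemma~\ref{model proper}.
For compact $K\subset M$, the set $\mu_Y\inv(\mu(K))$ is a compact subset
of the domain of $F$. Hence $F$ is proper, and it is onto as before.
\end{proof}

\end{document}
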